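\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm{(\arabic*)}}
\usepackage[colorlinks]{hyperref}

\newtheorem{maintheo}{Theorem}
\newtheorem{mainprop}[maintheo]{Proposition}
\renewcommand{\themaintheo}{\Alph{maintheo}}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{coro}[lemm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lemm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\car}{char}

\title{On the relations between reflections of cubic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A rational point $x$ of a smooth cubic hypersurface defines a birational
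involution $t_x$, which is linear only when $x$ is an Eckardt point. Manin
proved that on a minimal cubic surface all relations between the non-linear
$t_x$ follow from $t_x^2=1$ and from $(t_xt_yt_z)^2=1$ for collinear points.
We prove the same statement in every dimension $n\ge2$ and over every field,
for all smooth cubics that contain no line defined over the ground field.
The hypothesis cannot be dropped: lines of the second type give relations of
length four, and these complete the presentation when no other lines occur.
For cubics without lines of dimension at least three, we also characterise
the products of reflections geometrically, and show that their dynamical
degrees are $1$, Salem numbers or Pisot numbers.
\end{abstract}
\maketitle

\section*{Introduction}

Let $X\subset\p^{n+1}$ be a smooth cubic hypersurface over a field $k$, and
let $x\in X(k)$. The projection from $x$ has degree two on $X$, and its
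covering involution $t_x\in\Bir(X)$ is called the \emph{reflection}, or Geiser
involution, centred at $x$. It is linear if the tangent hyperplane section at
$x$ is a cone with vertex $x$, that is, if $x$ is an \emph{Eckardt point}.
The group law on plane cubics gives the relations
\begin{align}
t_x^2&=1, \tag{R1}\label{R1}\\
(t_xt_yt_z)^2&=1\quad\text{if a line cuts $X$ in three distinct points $x,y,z$.}
\tag{R2}\label{R2}
\end{align}

On a cubic curve there are in general many more relations. On a minimal cubic
surface over a perfect field there are none, apart from those involving
Eckardt points: this is part of Manin's presentation of the birational group
of such a surface \cite[Theorems 33.7 and 33.8]{Ma}. That presentation led to
the description of the elements of finite order \cite{Ka}, and to a negative
answer \cite{KM} to Manin's question on finite generation \cite{Ma2}.

The problem studied here is whether the same relations suffice in higher
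dimension. Two features of surfaces are lost. A reflection is now undefined
along all the lines through its centre, so that it is not resolved by blowing
up points. Moreover, the birational group is no longer controlled by
reflections: on a complex cubic threefold, its elements contract ruled
surfaces of every birational type \cite[Proposition B]{BL}.

It turns out that the answer depends on the lines of $X$ that are defined over
$k$, which we call \emph{$k$-lines}. A minimal cubic surface has none, and
this is all that is needed. We denote by $\Omega_X\subset X(k)$ the set of
rational points that are not Eckardt points, and by $\Gamma_X\subset\Bir(X)$
the group generated by the $t_x$ with $x\in\Omega_X$.

\begin{maintheo}\label{Thm:A}
Let $X\subset\p^{n+1}$ be a smooth cubic hypersurface of dimension $n\ge2$
over an arbitrary field $k$, and assume that $X$ contains no $k$-line. Then:
\begin{enumerate}
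\item The relations \eqref{R1} and \eqref{R2} between points of $\Omega_X$
form a presentation of~$\Gamma_X$.
\item We have $\Gamma_X\cap\Aut(X)=\{1\}$. Hence the reflections and the
automorphisms of $X$ generate the semidirect product
$\Gamma_X\rtimes\Aut(X)$.
\end{enumerate}
\end{maintheo}

In every dimension there are such cubics with a Zariski dense set of rational
points (\S\ref{Sec:Examples}). One of them is the threefold
$x_0^3+2x_1^3+7x_2^3+14x_3^3+x_4^3=0$ over $\Q$. For $n=2$ the theorem also
covers the non-minimal surfaces without $k$-lines.

Suppose now that $\car k\ne2$ and that $\ell\subset X$ is a line. Following
Clemens and Griffiths \cite{CG}, one says that $\ell$ is of the \emph{first
type} if the Gauss map of $X$ embeds $\ell$ as a conic, and of the
\emph{second type} if it maps $\ell$ two-to-one onto a line. In the second
case we write $x\mapsto x'$ for the covering involution of $\ell$. We shall
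see that
\begin{equation}
t_xt_yt_{x'}t_{y'}=1\quad\text{if $x,y$ span a line of the second type.}
\tag{R3}\label{R3}
\end{equation}

\begin{maintheo}\label{Thm:B}
Let $X\subset\p^{n+1}$ be a smooth cubic hypersurface of dimension $n\ge3$
over a field $k$ of characteristic different from $2$.
\begin{enumerate}
\item If $k$ is algebraically closed, then \eqref{R1} and \eqref{R2} never
form a presentation of $\Gamma_X$, even if \eqref{R2} is also imposed on
triples of points of a line contained in $X$.
\item If every $k$-line of $X$ is of the second type, then the relations
\eqref{R1}, \eqref{R2} and \eqref{R3} between points of $\Omega_X$ form a
presentation of $\Gamma_X$, and $\Gamma_X\cap\Aut(X)=\{1\}$.
\end{enumerate}
\end{maintheo}

Thus Manin's presentation extends to all dimensions in the absence of lines,
and fails in general in their presence. We do not obtain a presentation of
the whole group $\Gamma_X$ when $X$ contains a $k$-line of the first type, as
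happens for $k=\C$. In that case our method only applies to suitable subsets
of $\Omega_X$ (Proposition~\ref{Prop:Admissible} and Remark~\ref{Rem:First}).

In the absence of lines, the analogy with surfaces goes further. We say that
$g\in\Bir(X)$ is \emph{punctual} if it lifts to an isomorphism in codimension
one $Y\dashrightarrow Y'$, where $Y$ and $Y'$ are obtained from $X$ by
successively blowing up $k$-points. We write $d(g)$ for the degree of $g$, and
$\lambda(g)=\lim d(g^j)^{1/j}$ for its first dynamical degree.

\begin{mainprop}\label{Prop:C}
Let $X$ be a smooth cubic hypersurface of dimension $n\ge3$ that contains no
$k$-line.
\begin{enumerate}
\item The punctual maps are exactly the elements of $\Gamma_X\rtimes\Aut(X)$.
\item Every such map $g$ satisfies $d(g^{-1})=d(g)$, and $\lambda(g)$ is $1$,
a Salem number or a Pisot number.
\end{enumerate}
\end{mainprop}

The closest work in higher dimension that we know of is that of B\"ohning,
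Graf von Bothmer and Sosna \cite{BBS}. They consider the group generated by
the reflections of a very general cubic fourfold, and compute dynamical
degrees for very general centres and for some special coplanar ones. In
particular, they determine the action on divisors of one general reflection,
and of two. We need the corresponding formulas at all points, and we obtain
them from the double cover defined on the blow-up of the centre. A double
cover is used in the same way in \cite[\S3.3]{BL}, and fibrewise reflections
of the conic bundle attached to a line appear in \cite[\S3.2]{BL}.

The presentations are obtained by peak reduction, a method that goes back to
Whitehead \cite{Wh}. Given a relation, we look at a partial product of maximal
degree. The two adjacent letters are centred at points of large multiplicity
for the same linear system, and we replace them by a word that passes through
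maps of smaller degree. Only plane sections through these two points are
involved, so we never have to describe the base locus, or to leave the group
generated by reflections.

\medskip

Section~\ref{Sec:One} describes the effect of one reflection on degrees and
multiplicities. In Section~\ref{Sec:Two} we study two reflections, centred on
a secant line (\S\ref{Sec:Secant}) or on a line of the cubic
(\S\ref{Sec:Line}); we then carry out the reduction (\S\ref{Sec:Lowering}) and
prove Theorems~\ref{Thm:A} and~\ref{Thm:B} (\S\ref{Sec:Summary}).
Section~\ref{Sec:NoLines} contains examples, group-theoretic consequences and
the proof of Proposition~\ref{Prop:C}. It ends by adding the Bertini
involutions to the presentation.

\section{Degrees and multiplicities under a reflection}\label{Sec:One}

After fixing notation in \S\ref{Sec:Prelim}, we compute in \S\ref{Sec:Lift}
how a reflection transforms a linear system. In \S\ref{Sec:Bounds} we bound
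the multiplicities at points in special position.

\subsection{Preliminaries}\label{Sec:Prelim}

Throughout the paper, $X\subset\p(V)=\p^{n+1}$ is a smooth cubic hypersurface
of dimension $n\ge2$ with equation $F$, and $H$ is its hyperplane class. If
$n\ge3$, then $\Pic(X_{\bar k})=\Z H$ by the Grothendieck--Lefschetz theorem.
Since $K_X\sim-(n-1)H$ and the Picard group has no torsion, every automorphism
of $X$ is linear. General points, planes and divisors are taken over $\bar k$.
We use the same letter for a point and for a vector that represents it.

For $x\in X(k)$ we write
\[
F(v+\lambda x)=F(v)+\lambda Q_x(v)+\lambda^2L_x(v),
\]
where $Q_x$ is a quadratic form and $L_x\neq0$ is an equation of the tangent
hyperplane $T_x$. The reflection is given by
\begin{equation}\label{eq:reflection}
t_x(v)=v-\frac{Q_x(v)}{L_x(v)}\,x .
\end{equation}
We have $L_x(v+\lambda x)=L_x(v)$ and
$Q_x(v+\lambda x)=Q_x(v)+2\lambda L_x(v)$. Hence $t_x^2=1$, and $t_x$
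restricts to an automorphism of $X\smallsetminus T_x$. The point $x$ is an
Eckardt point if and only if $L_x$ divides $Q_x$.

We say that $x$ is \emph{good} if the lines of $X_{\bar k}$ through $x$ do not
cover any divisor. For $n=2$ this means that $x$ lies on no line. An Eckardt
point is never good.

\begin{lemm}\label{Lemm:Good}
Assume that $n\ge3$, or that $n=2$ and $X$ contains no $k$-line. Then every
point of $\Omega_X$ is good.
\end{lemm}

\begin{proof}
Let $x\in X(k)$ be a point that is not good. The lines through $x$ lie in
$\{L_x=Q_x=0\}$. If $n\ge3$, then $X\cap T_x$ is a geometrically integral
cubic hypersurface of $T_x$, because $\Pic(X_{\bar k})=\Z H$. The quadratic
form $Q_x$ vanishes on this cubic, hence on $T_x$, and $x$ is an Eckardt point.

If $n=2$, the lines through $x$ are components of the reduced plane cubic
$X\cap T_x$. They are defined over a separable extension of $k$ and are
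permuted by the Galois group. If there were only one, it would be a $k$-line.
If there were exactly two, the third component of $X\cap T_x$ would be a
$k$-line. So there are three, and $x$ is an Eckardt point.
\end{proof}

Let $g\in\Bir(X)$, and let $D_g$ be the strict transform by $g^{-1}$ of a
general hyperplane section. It moves in a linear system without fixed
component, so we may always assume that it contains no prime divisor from a
given finite list. We set
\[
d(g)=\tfrac13\,D_g\cdot H^{n-1},\qquad m_x(g)=\mult_xD_g,\qquad
e_x(g)=m_x(g)-d(g).
\]
We call $d(g)$ the \emph{degree} of $g$ and $e_x(g)$ its \emph{excess} at $x$.
The degree is a positive element of $\frac13\Z$, and is equal to $1$ for an
automorphism. If $n\ge3$, then $D_g\sim d(g)H$. Products are compositions, so
$D_{gt_x}$ is the strict transform of $D_g$ by $t_x$.

\subsection{The lift of a reflection}\label{Sec:Lift}

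Let $x\in X(k)$ be a good point, let $X_x\to X$ be its blow-up, and let $E$ be
the exceptional divisor. We denote by $U_x\subset X_x$ the complement of the
strict transforms of the lines through $x$. The closed set
$X_x\smallsetminus U_x$ has codimension at least two.

\begin{lemm}\label{Lemm:Lift}
The reflection $t_x$ lifts to an automorphism $\tau$ of $U_x$, and every
divisor $A$ on $X_x$ satisfies
\[
A+\tau^*A\sim\bigl(A\cdot(H-E)^{n-1}\bigr)(H-E).
\]
In particular $\tau^*H\sim2H-3E$ and $\tau^*E\sim H-2E$.
\end{lemm}

\begin{proof}
The system $|H-E|$ defines the projection $\pi\colon X_x\to\p^n$. Its fibre
over the line spanned by $x$ and $v$ is the subscheme of this line given by
\[
\mu^2F(v)+\mu\lambda Q_x(v)+\lambda^2L_x(v)=0 .
\]
This has length two unless the line lies in $X$. Hence $U_x$ is finite of
degree two over an open subset of $\p^n$. Since $U_x$ is normal, the
birational map $t_x$, which commutes with $\pi$, is an automorphism of $U_x$.
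It is not the identity, because $Q_x\ne0$, so the cover is Galois. As $\pi$
contracts no divisor, we get $A+\tau^*A=\pi^*\pi_*A$, and $\pi_*A$ has degree
$A\cdot(H-E)^{n-1}$. Finally, $H\cdot(H-E)^{n-1}=3$ and
$E\cdot(H-E)^{n-1}=1$.
\end{proof}

\begin{coro}\label{Coro:Formulas}
Let $x\in X(k)$ be a good point and let $g\in\Bir(X)$. Then:
\begin{enumerate}
\item $d(gt_x)=d(g)-e_x(g)$ and $e_x(gt_x)=-e_x(g)$.
\item If $y\in X\smallsetminus T_x$, then
$e_{t_x(y)}(gt_x)=e_y(g)+e_x(g)$.
\end{enumerate}
\end{coro}

\begin{proof}
Write $d=d(g)$ and $m=m_x(g)$, and let $A\sim D_g-mE$ be the strict transform
of $D_g$ on $X_x$. The divisor $\tau^*A$ does not contain $E$, since $A$ is a
general member of a system without fixed component. It is therefore the strict
transform of $D_{gt_x}$. By Lemma~\ref{Lemm:Lift},
\[
\tau^*A\sim(3d-m)(H-E)-D_g+mE .
\]
Thus $d(gt_x)=2d-m$ and $m_x(gt_x)=3d-2m$, which gives (1). As $t_x$ is an
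automorphism of $X\smallsetminus T_x$, we have $m_{t_x(y)}(gt_x)=m_y(g)$, and
(2) follows from (1).
\end{proof}

\subsection{Bounds given by tangent planes}\label{Sec:Bounds}

The next lemma will exclude the degenerate positions of two centres.

\begin{lemm}\label{Lemm:Bounds}
Let $g\in\Bir(X)$ and $x\in X(k)$.
\begin{enumerate}
\item If $x$ is an Eckardt point, then $e_x(g)\le0$.
\item If $y\in X\cap T_x$ is distinct from $x$, and the line through $x$ and
$y$ is not contained in $X$, then $2e_x(g)+e_y(g)\le0$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $\Lambda\subset T_x$ be a line through $x$ that is not contained in $X$;
in case (2) we take the line through $x$ and $y$. The set $D_g\cap T_x$ has
dimension $n-2$, and the planes $\Pi$ with $\Lambda\subset\Pi\subset T_x$ are
the fibres of the projection $T_x\dashrightarrow\p^{n-2}$ from $\Lambda$.
Since $D_g\cap\Lambda$ is finite, a general such plane meets $D_g$ in a finite
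set. The plane cubic $C=X\cap\Pi$ then satisfies
\[
3d(g)=D_g\cdot C\ge\sum_{p\in C}m_p(g)\mult_pC .
\]
As $\Pi\subset T_x$, we have $\mult_xC\ge2$, and $\mult_xC=3$ if $x$ is an
Eckardt point. This gives $3d(g)\ge3m_x(g)$ in case (1), and
$3d(g)\ge2m_x(g)+m_y(g)$ in case (2).
\end{proof}

\section{Pairs of reflections and proof of Theorems \ref{Thm:A} and \ref{Thm:B}}
\label{Sec:Two}

We call \emph{peak} a triple $(g,x,y)$, where $g\in\Bir(X)$ and
$x,y\in X(k)$ are distinct good points such that
\[
e_x(g)\ge0\quad\text{and}\quad e_y(g)>0 .
\]
By Corollary~\ref{Coro:Formulas}, this means that $d(gt_x)\le d(g)$ and
$d(gt_y)<d(g)$. Our aim is to go from $gt_x$ to $gt_y$ through maps of degree
less than $d(g)$. There are two cases, according to the position of the line
through $x$ and $y$.

\subsection{Points on a secant line}\label{Sec:Secant}

The first assertion below is classical; we include the short proof.

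\begin{lemm}\label{Lemm:Hexagon}
Let $\Lambda$ be a line that cuts $X$ in three distinct good points
$x,y,z\in X(k)$. Then $(t_xt_yt_z)^2=1$. Moreover, if $g\in\Bir(X)$ has degree
$d$ and excesses $a=e_x(g)$ and $b=e_y(g)$, then
\begin{gather*}
d(gt_xt_z)=d-2a-b,\qquad d(gt_yt_z)=d-a-2b,\\
d(gt_xt_zt_y)=d-2a-2b .
\end{gather*}
\end{lemm}

\begin{proof}
Let $C$ be the section of $X$ by a general plane containing $\Lambda$. A line
contained in $C$ would pass through $x$, $y$ or $z$. The lines through these
points cover no divisor, whereas the planes through $\Lambda$ form a family of
dimension $n-1$. So $C$ contains no line, and is an integral cubic. In the
group law on its smooth locus, each of the three reflections has the form
$v\mapsto c-v$. A product of three such maps is an involution. The curves $C$
cover a dense subset of $X$, and the relation follows.

The line $\Lambda$ is transverse to $X$, so each of the three points lies
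outside the tangent hyperplanes at the two others. The reflection centred at
one of them exchanges the two others. Corollary~\ref{Coro:Formulas} gives
\[
d(gt_x)=d-a,\qquad e_x(gt_x)=-a,\qquad e_z(gt_x)=a+b .
\]
Applying it again, we find $d(gt_xt_z)=d-2a-b$ and
$e_y(gt_xt_z)=-a+(a+b)=b$, whence $d(gt_xt_zt_y)=d-2a-2b$. The remaining
formula follows by symmetry.
\end{proof}

\begin{lemm}\label{Lemm:SecantPeak}
Let $(g,x,y)$ be a peak such that the line through $x$ and $y$ is not
contained in $X$. Then its third point of intersection $z$ with $X$ is
distinct from $x$ and $y$, and is not an Eckardt point.
\end{lemm}

\begin{proof}
Both $2e_x(g)+e_y(g)$ and $e_x(g)+2e_y(g)$ are positive. By
Lemma~\ref{Lemm:Bounds}(2) we have $y\notin T_x$ and $x\notin T_y$, so the
three points are distinct. Then $e_z(gt_x)=e_x(g)+e_y(g)>0$ by
Corollary~\ref{Coro:Formulas}(2), and we apply Lemma~\ref{Lemm:Bounds}(1) to
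the map $gt_x$.
\end{proof}

\subsection{Points on a line of the cubic}\label{Sec:Line}

In this subsection we assume that $n\ge3$ and $\car k\ne2$. Let
$\ell=\p(U)\subset X$ be a $k$-line, and write $V=U\oplus W$. For $u\in U$ and
$s\in W$ we have
\[
F(u+\lambda s)=\lambda\,\Phi_s(u,\lambda),\qquad
\Phi_s(u,\lambda)=q_s(u)+\lambda\,l_s(u)+\lambda^2F(s),
\]
where $q_s$ is a quadratic form on $U$ that depends linearly on $s$, and $l_s$
is a linear form. Let $b_s$ be the polar bilinear form of $\Phi_s$. For
$x\in\ell$ we obtain
\begin{equation}\label{eq:line}
L_x(u+\lambda s)=\lambda\,q_s(x),\qquad
Q_x(u+\lambda s)=\lambda\,b_s\bigl((x,0),(u,\lambda)\bigr).
\end{equation}

Since $X$ is smooth, the $q_s$ have no common zero on $\ell$, and they define
the restriction of the Gauss map. They span a space of dimension $3$ if $\ell$
is of the first type, and of dimension $2$ if it is of the second type. In the
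second case the zero divisors of the non-zero $q_s$ are the pairs $x+x'$, and
the hyperplanes
\[
h_x=\{s\mid q_s(x)=0\}\subset\p(W)
\]
satisfy $h_x=h_y$ if and only if $y\in\{x,x'\}$.

Let $\tilde X\to X$ be the blow-up of $\ell$, and let
$\rho\colon\tilde X\to\p(W)$ be the projection. The fibre of $\rho$ over $s$
is given by $\Phi_s=0$ in the plane spanned by $\ell$ and $s$. The exceptional
divisor $R$ is given by $\lambda=0$, and its fibre over $x\in\ell$ is
$R_x=\{x\}\times h_x$. By \eqref{eq:reflection} and \eqref{eq:line}, the map
$t_x$ acts on each fibre as the orthogonal reflection of $\Phi_s$ in the
vector $(x,0)$. In particular, it is an automorphism of $\tilde X$ over
$\p(W)\smallsetminus h_x$, and it preserves $R$.

\begin{lemm}\label{Lemm:Square}
\begin{enumerate}
\item If $\ell$ contains an Eckardt point $z$, then $\ell$ is of the second
type and $z'=z$.
\item If $\ell$ is of the second type, then $t_xt_y=t_{y'}t_{x'}$ for all
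$x,y\in\ell(k)$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Write $Q_z=L_z\varphi$, where $\varphi$ is a linear form. We divide
\eqref{eq:line} by $\lambda$ and set $\lambda=0$, which gives
$b_s((z,0),(u,0))=q_s(z)\varphi(u)$. Hence every $q_s$ that vanishes at $z$
vanishes twice there. These forms span a space of dimension at most one, and
the assertion follows.

(2) For general $s$ the form $q_s$ is non-degenerate. The reflections in
vectors of $U$ are the identity on the orthogonal complement of $U$ for
$\Phi_s$, so it suffices to compare the two sides on $U$. Choose coordinates
$(\alpha,\beta)$ on $U$ with $q_s=\alpha\beta$, and put
$\kappa=\alpha/\beta$. The reflection in $x$ is
\[
(\alpha,\beta)\mapsto\bigl(-\kappa(x)\beta,\,-\kappa(x)^{-1}\alpha\bigr),
\]
so $t_xt_y$ acts diagonally, with eigenvalues $\kappa(x)/\kappa(y)$ and
$\kappa(y)/\kappa(x)$. The involution $x\mapsto x'$ exchanges the two zeros of
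$q_s$. Thus $\kappa(x')=c/\kappa(x)$ for some constant $c$, and
$\kappa(y')/\kappa(x')=\kappa(x)/\kappa(y)$.
\end{proof}

\begin{lemm}\label{Lemm:LinePeak}
Let $(g,x,y)$ be a peak such that $x$ and $y$ span a line $\ell\subset X$ of
the second type. Then
\[
d(gt_xt_{y'})=d(g)-e_x(g)-e_y(g)<d(g).
\]
\end{lemm}

\begin{proof}
We first read the excesses on $\tilde X$. Let $\mu$ be the multiplicity of
$D_g$ along $\ell$, and let $\tilde D_g\sim d(g)H-\mu R$ be its strict
transform. It has degree $2\delta(g)$ on every fibre of $\rho$ that is a
conic, where $\delta(g)=d(g)-\mu$.

For $p\in\ell$, choose local parameters $u,s_1,\dots,s_{n-1}$ of $X$ at $p$
such that $\ell=\{s_1=\dots=s_{n-1}=0\}$. In the chart $s_1=\lambda$,
$s_i=\lambda\sigma_i$ of the blow-up we have $R_p=\{u=\lambda=0\}$. So the
order of a function at $p$ equals the order of its pull-back along $R_p$. As
$R$ has multiplicity one along $R_p$, we get
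$m_p(g)=\mu+\mult_{R_p}\tilde D_g$, that is,
\begin{equation}\label{eq:excess}
e_p(g)=\mult_{R_p}\tilde D_g-\delta(g).
\end{equation}

We claim that $y\ne x'$. Otherwise $h_x=h_y$. For general $s\in h_x$ the form
$q_s$ is non-zero, so $\rho^{-1}(s)$ is a conic, possibly singular, and it
meets both $R_x$ and $R_y$. The divisor $\tilde D_g$ contains no component of
$\rho^{-1}(h_x)$, hence meets this conic in a finite set. It follows that
\[
2\delta(g)\ge\mult_{R_x}\tilde D_g+\mult_{R_y}\tilde D_g .
\]
By \eqref{eq:excess} this says that $e_x(g)+e_y(g)\le0$, which is false for a
peak.

Therefore $h_y\ne h_x$, and $t_x$ is a local isomorphism at the generic point
of $R_y$. For general $s\in h_y$, the zeros of $q_s$ are $y$ and $y'$. The
reflection in $x$ exchanges them if they are distinct, and fixes $y$ if it is
a double zero. So $t_x$ maps $R_y$ onto $R_{y'}$. It also acts as an
automorphism on a general fibre of $\rho$, whence $\delta(gt_x)=\delta(g)$.
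Formula \eqref{eq:excess} now gives $e_{y'}(gt_x)=e_y(g)$. The point $y'$ is
good, by Lemmas~\ref{Lemm:Square}(1) and~\ref{Lemm:Good}, and we conclude by
applying Corollary~\ref{Coro:Formulas}(1) twice.
\end{proof}

\subsection{Lowering a word}\label{Sec:Lowering}

A set $\Omega\subset X(k)$ of good points will be called \emph{admissible} if
the line $\Lambda$ through any two distinct points $x,y\in\Omega$ satisfies
one of the following conditions:
\begin{enumerate}[(a)]
\item $\Lambda\not\subset X$, and its third point of intersection with $X$
belongs to $\Omega$ or is an Eckardt point;
\item $\car k\neq2$, the line $\Lambda\subset X$ is of the second type, and
$x',y'\in\Omega$.
\end{enumerate}
Case (b) only occurs for $n\ge3$, since a good point of a surface lies on no
line.

\begin{prop}\label{Prop:Admissible}
Let $\Omega\subset X(k)$ be admissible. The group generated by the $t_x$,
$x\in\Omega$, is presented by the relations \eqref{R1}, \eqref{R2} and
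\eqref{R3} between points of $\Omega$, and it meets $\Aut(X)$ trivially.
\end{prop}

\begin{proof}
Let $G$ be the abstract group with this presentation. The relations hold in
$\Bir(X)$ by Lemmas~\ref{Lemm:Hexagon} and~\ref{Lemm:Square}. Both assertions
will follow if we show that a word $t_{x_1}\cdots t_{x_r}$ whose value lies in
$\Aut(X)$ is trivial in $G$.

For such a word, let $g_i=t_{x_1}\cdots t_{x_i}\in\Bir(X)$, for $0\le i\le r$.
Let $d$ be the maximum of the $d(g_i)$, and let $N$ be the number of indices
at which it is attained. The pairs $(3d,N)$ are pairs of positive integers,
which we order lexicographically. Suppose that some word with value in
$\Aut(X)$ is non-trivial in $G$, and choose one for which this pair is minimal.

We have $r\ge1$, $d(g_0)=d(g_r)=1$ and $d(g_1)=2$. So the largest index $i$
with $d(g_i)=d$ satisfies $0<i<r$. Put $g=g_i$, $x=x_i$ and $y=x_{i+1}$. Then
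$g_{i-1}=gt_x$ and $g_{i+1}=gt_y$, so Corollary~\ref{Coro:Formulas} gives
\[
e_x(g)=d-d(g_{i-1})\ge0,\qquad e_y(g)=d-d(g_{i+1})>0 .
\]
We now modify the subword $t_xt_y$ without changing its class in $G$.

If $x=y$, we delete it, using \eqref{R1}. This removes $g_i$ and $g_{i+1}$
from the sequence of partial products. Otherwise $(g,x,y)$ is a peak.

Suppose that the line through $x$ and $y$ is not contained in $X$. By
Lemma~\ref{Lemm:SecantPeak} and condition (a), its third point $z$ is distinct
from $x,y$ and belongs to $\Omega$. Relation \eqref{R2} gives
$t_xt_zt_y=t_yt_zt_x$ in $G$, so we may replace $t_xt_y$ by $t_zt_yt_xt_z$.
In the sequence of partial products, $g$ is then replaced by
\[
gt_xt_z,\qquad gt_xt_zt_y,\qquad gt_xt_zt_yt_x=gt_yt_z .
\]
All three have degree less than $d$, by Lemma~\ref{Lemm:Hexagon}.

Suppose finally that the line is contained in $X$. By condition (b) and
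relation \eqref{R3}, we may replace $t_xt_y$ by $t_{y'}t_{x'}$. Then $g$ is
replaced by $gt_xt_{y'}$, which has degree less than $d$ by
Lemma~\ref{Lemm:LinePeak}.

In each case, either $d$ decreases, or $d$ is unchanged and $N$ decreases.
This contradicts the choice of the word.
\end{proof}

\subsection{Summary: the proof of the two theorems}\label{Sec:Summary}

\begin{proof}[Proof of Theorem~\ref{Thm:A}]
The points of $\Omega_X$ are good by Lemma~\ref{Lemm:Good}. Two of them span a
$k$-line, which is not contained in $X$, and whose third point of intersection
with $X$ is rational. So $\Omega_X$ is admissible, and no relation \eqref{R3}
occurs. We apply Proposition~\ref{Prop:Admissible}. The last assertion holds
because $ft_xf^{-1}=t_{f(x)}$ for every $f\in\Aut(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:B}]
(2) The set $\Omega_X$ is admissible by Lemmas~\ref{Lemm:Good}
and~\ref{Lemm:Square}(1), and we apply Proposition~\ref{Prop:Admissible}.

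(1) We first recall why $X$ contains a line of the second type. Let
$\Theta(u,v,w)$ be the coefficient of $\alpha\beta\gamma$ in
$F(\alpha u+\beta v+\gamma w)$. This is a symmetric trilinear form, and
$\Theta(x,x,\cdot)=2L_x$ for $x\in X$. The condition $\Theta(p,q,\cdot)=0$
consists of $n+2$ equations of bidegree $(1,1)$ on $X\times X$, which has
dimension $2n\ge n+2$. So it has a solution $(p,q)$, and $p\ne q$ since
$L_p\ne0$. We have $L_p(q)=L_q(p)=0$, so the line $\ell$ through $p$ and $q$
lies in $X$. Moreover
\[
q_s(\alpha p+\beta q)=\alpha^2L_p(s)+\beta^2L_q(s),
\]
so $\ell$ is of the second type.

Choose $x,y\in\ell$ such that $x,x',y,y'$ are distinct. These points belong to
$\Omega_X$ and satisfy $t_xt_yt_{x'}t_{y'}=1$, by Lemma~\ref{Lemm:Square}. The
letter $t_x$ occurs exactly once in this relation. The relators \eqref{R1} and
\eqref{R2} are squares, so every letter occurs an even number of times in each
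of their consequences. Hence the relation does not follow from them.
\end{proof}

\begin{rem}\label{Rem:First}
Proposition~\ref{Prop:Admissible} also applies over $\C$ when $n\ge3$. For
instance, the non-Eckardt points of any integral plane section form an
admissible set. The argument stops at two points $x,y$ on a line of the first
type. There the second zero of $q_s$ varies with $s\in h_y$, so $t_x$ sends
$R_y$ to a subvariety of $R$ that dominates $\ell$, and no point plays the
role of $y'$. We do not know a complete set of relations in this case.
\end{rem}

\section{Cubics without lines}\label{Sec:NoLines}

In this section $X$ contains no $k$-line. We give examples and consequences of
Theorem~\ref{Thm:A} in \S\ref{Sec:Examples}. From \S\ref{Sec:Punctual} on we
assume that $n\ge3$; we prove Proposition~\ref{Prop:C}, and then treat the
Bertini involutions.

\subsection{Examples and first consequences}\label{Sec:Examples}

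A $k$-line meets every hyperplane defined over $k$ in a rational point. So $X$
contains no $k$-line as soon as one of its hyperplane sections has no rational
point. This is the case for the following two cubics, with the hyperplane
given by the last coordinate:
\begin{align*}
x_0^3+2x_1^3+7x_2^3+14x_3^3+x_4^3&=0 &&\text{over }\Q,\\
x_0^3+a_1x_1^3+\dots+a_nx_n^3+x_{n+1}^3&=0 &&\text{over }\C(a_1,\dots,a_n).
\end{align*}
For the first one, $2$ is not a cube modulo $7$, so the form $u^3+2v^3$ has no
non-trivial rational zero and its non-zero values have $7$-adic valuation
divisible by $3$. For the second one, take polynomials $x_i$ in the variables
$a_j$. The exponents of the leading monomials of the non-zero terms are then
distinct modulo $3$, so these terms cannot cancel.

Both cubics contain $[1:0:\dots:0:-1]$. A smooth cubic of dimension at least
two with a rational point is unirational \cite{Ko}, so their rational points
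are Zariski dense.

The following extends a result of Kanevsky and Manin on minimal surfaces
\cite[\S2]{KM}.

\begin{coro}
The abelianisation of $\Gamma_X$ is $\bigoplus_{x\in\Omega_X}\Z/2\Z$. If $k$
is infinite, $\car k\ne2$ and $X(k)\ne\emptyset$, then the group generated by
all the reflections $t_x$, $x\in X(k)$, is not finitely generated.
\end{coro}

\begin{proof}
The first assertion is read on the presentation. The group $\Aut(X)$ is finite
\cite{MM}. In characteristic different from $2$, a reflection is non-trivial
and determines its centre, so there are finitely many Eckardt points. As
$X(k)$ is infinite by \cite{Ko}, so is $\Omega_X$. Hence $\Gamma_X$ is not
finitely generated, and it has finite index in the group generated by all
reflections.
\end{proof}

Theorem~\ref{Thm:A} also says that $\Gamma_X$ is the reflection group of an
abstract cubic, in the sense of \cite[\S2.1]{KM}. Kanevsky's results on such
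groups (\cite{Ka}, stated in \cite[Theorem 2.2]{KM}) therefore apply in every
dimension. Each non-trivial element of finite order of $\Gamma_X$ is conjugate
to a reflection or to a product of three reflections. The word and conjugacy
problems are solvable whenever $\Omega_X$ is given effectively and
collinearity is decidable, for instance over a number field.

\subsection{Punctual maps}\label{Sec:Punctual}

We call \emph{tower} a sequence of blow-ups of $k$-points. Blow-ups of
distinct points commute. Hence any two towers over $X$ are dominated by a
third one, and a tower in which $x\in X(k)$ is blown up is a tower over $X_x$.

We say that a birational map $Y\dashrightarrow Y'$ between towers is
\emph{clean} if it restricts to an isomorphism between open subsets whose
complements have codimension at least two and contain no $k$-point. Clean maps
are stable under composition and inversion. A clean map also lifts to a clean
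map when we blow up a $k$-point and its image. So the elements of $\Bir(X)$
that have a clean lift form a group.

\begin{lemm}\label{Lemm:Clean}
For $x\in\Omega_X$, the lift of $t_x$ to $X_x$ is clean. Consequently, every
element of $\Gamma_X\rtimes\Aut(X)$ has a clean lift.
\end{lemm}

\begin{proof}
A $k$-point of $X_x\smallsetminus U_x$ would project to a $k$-point of $\p^n$
corresponding to a line of $X$ through $x$. There is no such line, and we
conclude by Lemma~\ref{Lemm:Lift}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:C}(1)]
One inclusion is Lemma~\ref{Lemm:Clean}. For the other we use the classical
Noether--Fano argument. Let $g$ be punctual, with lift
$Y\dashrightarrow Y'$, and argue by induction on $d=d(g)$. If $d=1$, then $g$
is linear. Assume that $d>1$.

Let $E_i$ be the total transforms on $Y$ of the exceptional divisors of the
tower. The strict transform of $D_g$ is $\tilde D\sim dH-\sum m_iE_i$, and
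$K_Y\sim-(n-1)(H-\sum E_i)$. Thus
\[
(n-1)\tilde D+dK_Y\sim(n-1)\sum(d-m_i)E_i .
\]
The image of this class by $Y\dashrightarrow Y'\to X$ is $(n-1)(1-d)H$, which
is not effective. Hence $m_i>d$ for some $i$. Multiplicities do not increase
under the blow-up of a point, so some $x\in X(k)$ that is blown up in $Y$
satisfies $e_x(g)>0$.

By Lemma~\ref{Lemm:Bounds}(1) we have $x\in\Omega_X$, and then $d(gt_x)<d$.
Since $Y$ is a tower over $X_x$, the reflection $t_x$ lifts to a clean map
$Y''\dashrightarrow Y$ for some tower $Y''$. So $gt_x$ is punctual, and the
induction hypothesis applies to it.
\end{proof}

\subsection{Dynamical degrees}\label{Sec:Dynamics}

The direct limit of the Picard groups of all towers over $X$ is
\[
\mathcal Z=\Z H\oplus\bigoplus_{p\in\mathcal B}\Z E_p,
\]
where $\mathcal B$ is the set of proper and infinitely near $k$-points of $X$,
and $E_p$ is the total transform of the exceptional divisor of $p$. We endow
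$\mathcal Z$ with the form for which this basis is orthogonal,
$\langle H,H\rangle=3$ and $\langle E_p,E_p\rangle=-1$. This is Manin's
construction for surfaces \cite[Chapter V]{Ma}; on blow-ups of points of
$\p^n$, the analogous form is used in \cite{DO,Mu}.

Pull-back by a clean map commutes with pull-back by the blow-up of a
$k$-point. So each $g\in\Gamma_X\rtimes\Aut(X)$ induces an automorphism $g^*$
of $\mathcal Z$, with $(gh)^*=h^*g^*$ and
\[
g^*H=d(g)H-\sum_p m_p(g)E_p ,
\]
where $m_p(g)$ is the multiplicity at $p$ of the strict transform of $D_g$. An
automorphism of $X$ fixes $H$ and permutes the $E_p$. By
Lemma~\ref{Lemm:Lift}, the map $t_x^*$ sends $H$ to $2H-3E_x$ and $E_x$ to
$H-2E_x$, and it permutes the other $E_p$. Therefore $g^*$ is always an
isometry, and it sends all but finitely many $E_p$ to classes of the same
form. In particular
\begin{equation}\label{eq:Noether}
3d(g)=\langle g^*H,H\rangle,\qquad \sum_p m_p(g)^2=3d(g)^2-3 .
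\end{equation}

\begin{proof}[Proof of Proposition~\ref{Prop:C}(2)]
The equality $d(g^{-1})=d(g)$ follows from \eqref{eq:Noether}. For the
dynamical degree we adapt the argument of Diller and Favre \cite{DF}.

For $S\subset\mathcal B$, let $\mathcal Z_S$ be the span of $H$ and of the
$E_p$ with $p\in S$. There are finite sets $P,P'\subset\mathcal B$ and a
bijection
$\sigma\colon\mathcal B\smallsetminus P\to\mathcal B\smallsetminus P'$ such
that $g^*E_p=E_{\sigma(p)}$. By orthogonality,
$g^*\mathcal Z_P=\mathcal Z_{P'}$. For $p\in P'$, the sequence
$p,\sigma(p),\sigma^2(p),\dots$ either stops at a point of $P$ or is infinite.
These sequences are pairwise disjoint. Let $S$ be the union of the finite
ones, and let $\mathcal N$ be the span of the $E_q$ with $q$ in an infinite
one.

Both $\mathcal N$ and $\mathcal Z_S\oplus\mathcal N$ are mapped into
themselves by $g^*$. Let $A$ be the induced endomorphism of the quotient,
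which we identify with the finite rank lattice $\mathcal Z_S$. Then
\[
3d(g^j)=\langle A^jH,H\rangle\quad\text{for all }j\ge0 .
\]
Extend the form to a Hermitian form on $\mathcal Z\otimes\C$. Since
$\mathcal N$ is negative definite and orthogonal to $\mathcal Z_S$, we have
$\langle Av,Av\rangle\ge\langle v,v\rangle$ for every
$v\in\mathcal Z_S\otimes\C$.

Let $\mathcal W$ be the sum of the generalised eigenspaces of $A$ for the
eigenvalues of modulus greater than $1$. For $v\in\mathcal W$ we have
$\langle v,v\rangle\ge\langle A^{-j}v,A^{-j}v\rangle$, and the right-hand side
tends to $0$. So the form is non-negative on $\mathcal W$. As it is negative
definite on the hyperplane $H^\perp$, we get $\dim\mathcal W\le1$.

If $\lambda(g)>1$, then $A$ has exactly one eigenvalue $\theta$ outside the
closed unit disc. It is simple and real, and $d(g^j)$ is the sum of
$c\,\theta^j$, with $c\ne0$, and of a term of polynomial growth. Since degrees
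are positive, $\theta=\lambda(g)$. Thus $\lambda(g)$ is an algebraic integer
whose other conjugates have modulus at most $1$, that is, a Salem or a Pisot
number.
\end{proof}

\subsection{Bertini involutions}\label{Sec:Bertini}

Manin's theorem involves a second family of generators. Let $u,v$ be two
distinct conjugate points of $X$, defined over a separable quadratic extension
of $k$. They span a $k$-line, which meets $X$ in a third point $z\in X(k)$. We
assume that none of $u,v,z$ is an Eckardt point. By Lemma~\ref{Lemm:Hexagon},
applied over the extension, the map
\[
s_{u,v}=t_ut_zt_v=t_vt_zt_u
\]
is an involution defined over $k$, called a \emph{Bertini involution}.

Let $K$ be the compositum of the separable quadratic extensions of $k$. The
hypothesis of the next statement holds for both examples of
\S\ref{Sec:Examples}, because a cubic without rational points acquires none in
a quadratic extension.

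\begin{prop}
Assume that $X$ contains no line defined over $K$. Then the group generated by
$\Gamma_X$ and the Bertini involutions is the free product of $\Gamma_X$ and
of one group $\langle s_{u,v}\rangle\simeq\Z/2\Z$ for each pair $\{u,v\}$. It
meets $\Aut(X)$ trivially.
\end{prop}

\begin{proof}
Let $g$ be an element of this group. As $g$ is defined over $k$, we have
$e_u(g)=e_v(g)$, and Lemma~\ref{Lemm:Hexagon} gives
$d(gs_{u,v})=d(g)-4e_u(g)$. In particular $d(s_{u,v})=5$. Moreover $g$ belongs
to $\Gamma_{X_K}$. By \eqref{eq:Noether}, applied over $K$, at most two points
$p\in X(K)$ satisfy $e_p(g)\ge0$.

We repeat the proof of Proposition~\ref{Prop:Admissible}, taking for $G$ the
free product and using words in the letters $t_x$ and $s_{u,v}$. Consider the
two letters adjacent to the last partial product $g$ of maximal degree. If
they are equal, we delete them. If both are reflections, we lower the word as
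before. Otherwise one of them is some $s_{u,v}$, and the other has a centre
$p\notin\{u,v\}$. Then $e_u(g)$, $e_v(g)$ and $e_p(g)$ are all non-negative,
which is impossible.
\end{proof}

\end{document}
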